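\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assump}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\tw}{\widetilde{w}}

\begin{document}
\title{Pathwise estimates for effective dynamics: a proof without Poisson equations or time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leli\`evre and Zhang bounded the pathwise distance between a nonlinear vectorial reaction coordinate of a reversible diffusion and its effective dynamics. We give a short, self-contained proof of their theorem, under the same assumptions and with smaller constants. A one-line recursion from optimal stopping replaces the Poisson equations on the level sets, the resolvent equation and the time-reversed process.
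\end{abstract}

\section{Introduction}
\label{sec-intro}

A standard model for a molecular system at inverse temperature $\beta>0$ is the diffusion process
\begin{equation}
 dx(s)=\Big(-a\nabla V+\frac1\beta\nabla\cdot a\Big)(x(s))\,ds+\sqrt{2\beta^{-1}}\,\sigma(x(s))\,dw(s)
 \label{dynamics}
\end{equation}
on $\R^n$. Here $w$ is a Brownian motion in $\R^{n'}$, the functions $V:\R^n\to\R$ and $\sigma:\R^n\to\R^{n\times n'}$ are smooth, $a=\sigma\sigma^T$ is uniformly positive definite, and $(\nabla\cdot a)_i=\sum_j\partial_ja_{ij}$. As usual, it is understood that the process does not explode and that $Z=\int e^{-\beta V}dx<\infty$. The process is then reversible with respect to $d\mu=Z^{-1}e^{-\beta V}dx$. We write $\cL$ for its generator.

When $n$ is large, one typically observes only a reaction coordinate $\xi:\R^n\to\R^m$, $m<n$. The process $\xi(x(s))$ is in general not Markovian. Legoll and Leli\`evre~\cite{LL} proposed to approximate it by the effective dynamics
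\begin{equation}
 dz(s)=\tb(z(s))\,ds+\sqrt{2\beta^{-1}}\,\ts(z(s))\,d\tw(s),
 \label{eff}
\end{equation}
where $\tw$ is a Brownian motion in $\R^m$ and
\begin{equation}
 \tb(z)=\E_{\mu_z}(\cL\xi),\qquad \ts(z)=\big[\E_{\mu_z}(\nabla\xi\,a\,\nabla\xi^T)\big]^{1/2}.
 \label{coeff}
\end{equation}
In these formulas $\mu_z$ is the measure $\mu$ conditioned on $\xi=z$, and the square root is the symmetric positive one.

The error in the time marginals was studied in~\cite{LL,DLPSS}. Pathwise estimates were proved by Legoll, Leli\`evre and Olla~\cite{LLO} for $\xi(x)=x_1$ and $a=I$, and by Leli\`evre and Zhang~\cite{LZ} for nonlinear vectorial $\xi$ and general $a$. Non-reversible dynamics with affine $\xi$ are treated in~\cite{LLS}, and a related averaging problem in~\cite{Pepin}.

The central difficulty is to bound the supremum in time of $\int_0^s\varphi(x(r))\,dr$, where $\varphi=\cL\xi-\tb\circ\xi$. In~\cite{LLO,LZ}, a Poisson equation is solved on each level set of $\xi$, and the solutions are assembled into a vector field on $\R^n$. A resolvent equation is then solved on $\R^n$, and It\^o's formula is applied to its solution along both the process and its time reversal. This is the forward-backward martingale method~\cite{LyZheng,LyZhang}. The first step can be avoided by quoting the maximal inequality of Kipnis--Varadhan type in~\cite[Lemma~2.4]{KLO} (see also~\cite{KV}), but the resolvent and the time reversal are then contained in the proof of that lemma. The maximal inequalities for reversible chains in~\cite{LPP} also rest on a backward martingale.

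The purpose of this paper is to prove the theorem of~\cite{LZ} without any of these tools. Our argument has three ingredients. Firstly, and this is the main point, we use the recursion
\[
 h_N=0,\qquad h_{k-1}=(\delta f+T_\delta h_k)^+,
\]
where $T_\delta$ is the transition operator over a time step $\delta$. It produces a single forward martingale which lies above all the Riemann sums of $\int f(x(r))\,dr$. Since taking a positive part does not increase the $L^2$ norm, the second moment of this martingale is estimated by expanding a square. Secondly, an eigenvector computation takes the place of Lieb's concavity theorem in the estimate of the noise. Thirdly, we work with $L^2$ norms rather than their squares, so that the ordinary Gronwall lemma gives an exponent linear in time.

The recursion is Snell's backward induction~\cite{Snell}, and it is akin to the one behind Hopf's maximal ergodic lemma~\cite{Garsia}. Dominating a process by the martingale part of its Snell envelope is the idea of the dual approach to optimal stopping~\cite{Rogers,HK}. Superharmonic majorants of finite energy are a classical means of controlling sample paths~\cite{FOT,ALP}, and energy estimates for Snell envelopes appear in~\cite{DDS}. The maximal inequality that we obtain is known; we are not aware that it has been proved in this way before. The eigenvector computation is that of Powers and St{\o}rmer~\cite[Lemma~4.1]{PS}. The coupling, the $L^2$ bounds on the coefficients and the passage to general initial conditions follow~\cite{LLO,LZ}. All of these steps are proved below.

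Section~\ref{sec-main} sets up the problem and states the results. Section~\ref{sec-prelim} contains three elementary lemmas. In Section~\ref{sec-proof} we prove the maximal inequality and deduce the theorems.

\section{Notations, assumptions, and main results}
\label{sec-main}

\subsection{Notations}

We write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and the norm of $L^2(\mu)$, and $\|\cdot\|_F$ for the Frobenius norm. For a continuous process $Y$ we set
\[
 \|Y\|_{*,t}=\Big(\E\sup_{0\le s\le t}|Y(s)|^2\Big)^{1/2}.
\]

We use the standard $L^2$ description of the process~\eqref{dynamics}, see~\cite{BGL,FOT}. Its transition operators $T_s$ form a strongly continuous semigroup of self-adjoint contractions of $L^2(\mu)$, whose Dirichlet form is the closure of
\[
 \cE(h,h)=\frac1\beta\int_{\R^n}\nabla h\cdot(a\nabla h)\,d\mu,\qquad h\in C_c^\infty(\R^n).
\]
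By the spectral theorem and the inequality $ue^{-u}\le1-e^{-u}$ for $u\ge0$, the function $T_\delta h$ belongs to the domain of $\cE$ for all $h\in L^2(\mu)$ and $\delta>0$, and
\begin{equation}
 2\delta\,\cE(T_\delta h,T_\delta h)\le\|h\|_\mu^2-\|T_\delta h\|_\mu^2.
 \label{dissipation}
\end{equation}

Let $\nabla\xi$ be the $m\times n$ Jacobian matrix of $\xi$. Under Assumption~\ref{as-xi} below, we can define
\[
 \Phi=\nabla\xi\,a\,\nabla\xi^T,\qquad A=\Phi^{1/2},\qquad \Pi=I-\nabla\xi^T\Phi^{-1}\nabla\xi\,a.
\]
Multiplying out, we find, in the order of symmetric matrices,
\begin{equation}
 \Pi^Ta\,\Pi=a-a\,\nabla\xi^T\Phi^{-1}\nabla\xi\,a\le a.
 \label{pi}
\end{equation}
The conditional measure $\mu_z$ is the probability measure on $\Sigma_z=\{\xi=z\}$ whose density with respect to the surface measure is proportional to $e^{-\beta V}\det(\nabla\xi\nabla\xi^T)^{-1/2}$. By the coarea formula, $\mu=\int\mu_z\,d\widetilde\mu(z)$, where $\widetilde\mu$ is the image of $\mu$ under $\xi$. As in~\cite{LZ}, the measures $\mu_z$ and the averages~\eqref{coeff} are understood to be well defined. Finally, we set
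\[
 \varphi=\cL\xi-\tb\circ\xi,\qquad
 \cE_z(f,f)=\frac1\beta\int_{\Sigma_z}(\Pi\nabla f)\cdot(a\Pi\nabla f)\,d\mu_z.
\]

\subsection{Assumptions}

Our assumptions are those of~\cite{LZ}, with the same numbering.

\begin{assump}\label{as-xi}
The map $\xi$ is surjective and of class $C^3$, and $\nabla\xi$ has rank $m$ everywhere.
\end{assump}

\begin{assump}\label{as-lip}
There are $L_b,L_\sigma>0$ with $|\tb(z)-\tb(z')|\le L_b|z-z'|$ and $\|\ts(z)-\ts(z')\|_F\le L_\sigma|z-z'|$ for all $z,z'\in\R^m$.
\end{assump}

\begin{assump}\label{as-kappa}
The following two quantities are finite:
\[
 \kappa_1^2=\sum_{i=1}^m\int_{\R^n}(\Pi\nabla\cL\xi_i)\cdot(a\Pi\nabla\cL\xi_i)\,d\mu,\qquad
 \kappa_2^2=\sum_{i,j=1}^m\int_{\R^n}(\Pi\nabla A_{ij})\cdot(a\Pi\nabla A_{ij})\,d\mu.
\]
\end{assump}

\begin{assump}\label{as-poincare}
There is $\rho>0$ such that $\operatorname{Var}_{\mu_z}(f)\le\rho^{-1}\cE_z(f,f)$ for every $z\in\R^m$ and every $f$ with $\cE_z(f,f)<\infty$.
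\end{assump}

The last assumption is needed only for deterministic initial conditions.

\begin{assump}\label{as-global}
There is $\alpha>0$ such that $\operatorname{Var}_\mu(f)\le\alpha^{-1}\cE(f,f)$ for every $f$ with $\cE(f,f)<\infty$.
\end{assump}

\subsection{Main results}

Following~\cite{LZ}, we couple the two dynamics by choosing
\[
 d\tw(s)=(A^{-1}\nabla\xi\,\sigma)(x(s))\,dw(s),\qquad z(0)=\xi(x(0)).
\]
Since $A^{-1}\Phi A^{-1}=I$, L\'evy's theorem shows that $\tw$ is a Brownian motion. From now on, $z(s)$ is the solution of~\eqref{eff} with this noise and this initial value. The estimates involve the two constants
\[
 K=\frac{\kappa_1}{\sqrt\beta\,\rho}+\frac{\kappa_2}{\beta\sqrt\rho},\qquad
 \Lambda=\frac54L_b+\frac{25L_\sigma^2}{2\beta}.
\]

\begin{theorem}\label{thm-main}
Let Assumptions~\ref{as-xi}--\ref{as-poincare} hold and let $x(0)\sim\mu$. Then, for every $t\ge0$,
\begin{equation}
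 \E\Big(\sup_{0\le s\le t}|\xi(x(s))-z(s)|^2\Big)\le25K^2\,t\,e^{2\Lambda t}.
 \label{main}
\end{equation}
In particular, with $L=3L_b^2+48L_\sigma^2/\beta+1$,
\begin{equation}
 \E\Big(\sup_{0\le s\le t}|\xi(x(s))-z(s)|^2\Big)\le\frac{3t}{\beta\rho}\Big(\frac{27\kappa_1^2}{2\rho}+\frac{32\kappa_2^2}{\beta}\Big)e^{Lt}.
 \label{main-lz}
\end{equation}
\end{theorem}

Inequality~\eqref{main-lz} is Theorem~1 of~\cite{LZ}. The extension to other initial conditions given there can be recovered as well.

\begin{theorem}\label{thm-general}
Let Assumptions~\ref{as-xi}--\ref{as-poincare} hold.
\begin{enumerate}
\item If $x(0)\sim\bar\mu$ and $d\bar\mu/d\mu\in L^2(\mu)$, then, for every $t\ge0$,
\[
 \E\Big(\sup_{0\le s\le t}|\xi(x(s))-z(s)|\Big)\le5K\sqrt t\,\Big\|\frac{d\bar\mu}{d\mu}\Big\|_\mu e^{\Lambda t}.
\]
\item Let $x(0)$ be deterministic, and for $s>0$ let $p_s$ be the density of $x(s)$ with respect to $\mu$. Suppose that Assumption~\ref{as-global} holds and that $|\varphi|\le C_1$ and $\|A\|_F\le C_2$ on $\R^n$. Then, for $0<t_0\le t_1\le t$,
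\[
 \E\Big(\sup_{0\le s\le t}|\xi(x(s))-z(s)|\Big)\le
 \bigg\{5K\sqrt t\,\Big[1+e^{-\alpha(t_1-t_0)}\|p_{t_0}\|_\mu\Big]+\frac54C_1t_1+5\sqrt2\,C_2\sqrt{\frac{t_1}{\beta}}\bigg\}e^{\Lambda t},
\]
the right-hand side being read as $+\infty$ if $p_{t_0}\notin L^2(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~2 of~\cite{LZ} is the same statement with $5K$, $\Lambda$, $\frac54$ and $5\sqrt2$ replaced by the larger quantities $\frac{9\kappa_1}{\sqrt{2\beta}\rho}+\frac{12\kappa_2}{\beta\sqrt\rho}$, $\frac L2$, $3$ and $18$.
\end{remark}

\section{Preliminary estimates}
\label{sec-prelim}

By It\^o's formula, $d\xi(x(s))=\cL\xi(x(s))\,ds+\sqrt{2\beta^{-1}}A(x(s))\,d\tw(s)$. Hence $y(s)=\xi(x(s))$ solves the effective equation up to a residual:
\begin{equation}
 y(s)=z(0)+\int_0^s\tb(y(r))\,dr+\sqrt{2\beta^{-1}}\int_0^s\ts(y(r))\,d\tw(r)+R(s),
 \label{perturbed}
\end{equation}
where $R=R_\xi$ is given by
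\begin{equation}
 R_\xi(s)=\int_0^s\varphi(x(r))\,dr+\sqrt{2\beta^{-1}}\int_0^s(A-\ts\circ\xi)(x(r))\,d\tw(r).
 \label{residual}
\end{equation}
In this section we bound the two integrands in~\eqref{residual}, and we show that the residual controls the error. For $f\in C^1(\R^n)$ let $\bar f(z)=\E_{\mu_z}f$. Integrating Assumption~\ref{as-poincare} with respect to $\widetilde\mu$ gives
\begin{equation}
 \|f-\bar f\circ\xi\|_\mu^2\le\frac1{\beta\rho}\int_{\R^n}(\Pi\nabla f)\cdot(a\Pi\nabla f)\,d\mu
 \label{poincare}
\end{equation}
whenever the right-hand side is finite.

\begin{lemma}\label{lem-drift}
Under Assumptions~\ref{as-xi}, \ref{as-kappa} and~\ref{as-poincare}, we have $\sum_i\|\varphi_i\|_\mu^2\le\kappa_1^2/(\beta\rho)$ and
\[
 \langle\varphi_i,h\rangle_\mu^2\le\rho^{-1}\|\varphi_i\|_\mu^2\,\cE(h,h),\qquad h\in C_c^\infty(\R^n),\quad 1\le i\le m.
\]
\end{lemma}

\begin{proof}
The first bound is~\eqref{poincare} for $f=\cL\xi_i$, summed over $i$. Since $\varphi_i$ has mean zero under each $\mu_z$, we have $\langle\varphi_i,h\rangle_\mu=\langle\varphi_i,h-\bar h\circ\xi\rangle_\mu$. Moreover, $\|h-\bar h\circ\xi\|_\mu^2\le\rho^{-1}\cE(h,h)$ by~\eqref{poincare} and~\eqref{pi}. The Cauchy--Schwarz inequality gives the second bound.
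\end{proof}

\begin{lemma}\label{lem-noise}
Under Assumptions~\ref{as-xi}, \ref{as-kappa} and~\ref{as-poincare}, we have $\E_\mu\|A-\ts\circ\xi\|_F^2\le2\kappa_2^2/(\beta\rho)$.
\end{lemma}

\begin{proof}
Fix $z$, and let $S=\ts(z)$ and $B=\E_{\mu_z}A$. Both matrices are symmetric and positive semidefinite, and $S^2=\E_{\mu_z}A^2$. If $v$ is a unit eigenvector of $S-B$ with eigenvalue $\lambda$, then
\[
 \E_{\mu_z}|(A-B)v|^2=|Sv|^2-|Bv|^2=\lambda\,(v\cdot Sv+v\cdot Bv).
\]
This number is nonnegative, and $v\cdot Sv+v\cdot Bv\ge|v\cdot Sv-v\cdot Bv|=|\lambda|$, so it is at least $\lambda^2$. Summing over an orthonormal eigenbasis, we get $\|S-B\|_F^2\le\E_{\mu_z}\|A-B\|_F^2$. Therefore
\[
 \E_{\mu_z}\|A-S\|_F^2=\E_{\mu_z}\|A-B\|_F^2+\|B-S\|_F^2\le2\,\E_{\mu_z}\|A-B\|_F^2.
\]
It remains to integrate in $z$ and to apply~\eqref{poincare} to each entry of $A$.
\end{proof}

\begin{lemma}\label{lem-stability}
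Let Assumptions~\ref{as-xi} and~\ref{as-lip} hold, and let $x(0)$ have any law. If $y$ and $R$ are continuous adapted processes satisfying~\eqref{perturbed} and $R(0)=0$, then
\[
 \|y-z\|_{*,t}\le\tfrac54\,e^{\Lambda t}\,\|R\|_{*,t},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $|y-z|$ reaches a level $\ell>0$. The function $g(s)=\|(y-z)(\cdot\wedge\tau)\|_{*,s}$ is bounded and nondecreasing. Subtract~\eqref{eff} from~\eqref{perturbed}. Minkowski's inequality, Doob's inequality and It\^o's isometry give, for $s\le t$,
\[
 g(s)\le\|R\|_{*,t}+L_b\int_0^sg(r)\,dr+\Big(\frac{8L_\sigma^2}{\beta}\int_0^sg(r)^2\,dr\Big)^{1/2}.
\]
Since $g(r)^2\le g(s)g(r)$ and $\sqrt{pq}\le\frac15p+\frac54q$, the last term is at most $\frac15g(s)+\frac{10L_\sigma^2}{\beta}\int_0^sg(r)\,dr$. Hence
\[
 g(s)\le\frac54\|R\|_{*,t}+\Lambda\int_0^sg(r)\,dr.
\]
We apply Gronwall's lemma and let $\ell\to\infty$.
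\end{proof}

\section{Pathwise estimates: Proof of Theorem~\ref{thm-main} and Theorem~\ref{thm-general}}
\label{sec-proof}

We begin with the maximal inequality, which makes no reference to the reaction coordinate.

\begin{prop}\label{prop-max}
Let $x(0)\sim\mu$. Let $f\in L^2(\mu)$ be continuous, and let $c\ge0$ be such that $\langle f,h\rangle_\mu^2\le c^2\,\cE(h,h)$ for all $h\in C_c^\infty(\R^n)$. Then, for every $t>0$,
\[
 \E\bigg[\sup_{0\le s\le t}\Big|\int_0^sf(x(r))\,dr\Big|^2\bigg]\le16\,c^2t.
\]
\end{prop}

\begin{proof}
Fix an integer $N\ge1$, and write $\delta=t/N$, $T=T_\delta$, $X_k=x(k\delta)$ and $S_k=\delta\sum_{j=1}^kf(X_{j-1})$. Define nonnegative functions in $L^2(\mu)$ by
\begin{equation}
 h_N=0,\qquad h_{j-1}=(\delta f+Th_j)^+,\quad j=N,\dots,1.
 \label{recursion}
\end{equation}
By the Markov property,
\[
 M_k=h_0(X_0)+\sum_{j=1}^k\big[h_j(X_j)-(Th_j)(X_{j-1})\big],\qquad0\le k\le N,
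\]
is a square-integrable martingale. It dominates $S_k$, because $\delta f\le h_{j-1}-Th_j$ and $h_k\ge0$:
\begin{equation}
 S_k\le\sum_{j=1}^k(h_{j-1}-Th_j)(X_{j-1})=M_k-h_k(X_k)\le M_k.
 \label{domination}
\end{equation}

Next we estimate $\E M_N^2$. The increments of $M$ are orthogonal, each $X_j$ has law $\mu$, and $h_N=0$. Thus
\begin{equation}
 \E M_N^2=\|h_0\|_\mu^2+\sum_{j=1}^N\big(\|h_j\|_\mu^2-\|Th_j\|_\mu^2\big)=\sum_{j=1}^N\big(\|h_{j-1}\|_\mu^2-\|Th_j\|_\mu^2\big).
 \label{variance}
\end{equation}
The hypothesis on $f$ extends by density to the domain of $\cE$, so $2\langle f,Th_j\rangle_\mu\le c^2+\cE(Th_j,Th_j)$. Using $\|h_{j-1}\|_\mu\le\|\delta f+Th_j\|_\mu$ and then~\eqref{dissipation}, we get
\[
 \|h_{j-1}\|_\mu^2-\|Th_j\|_\mu^2\le\delta^2\|f\|_\mu^2+2\delta\langle f,Th_j\rangle_\mu
 \le\delta^2\|f\|_\mu^2+\delta c^2+\tfrac12\big(\|h_j\|_\mu^2-\|Th_j\|_\mu^2\big).
\]
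Summing over $j$ and using both expressions in~\eqref{variance} yields $\E M_N^2\le t(c^2+\delta\|f\|_\mu^2)+\frac12\E M_N^2$.

Since $S_0=0$, it now follows from~\eqref{domination} and Doob's inequality that
\[
 \E\Big[\big(\max_{0\le k\le N}S_k\big)^2\Big]\le4\,\E M_N^2\le8t\,(c^2+\delta\|f\|_\mu^2).
\]
Adding the same bound for $-f$, we obtain $\E\max_k|S_k|^2\le16t\,(c^2+\delta\|f\|_\mu^2)$. As $r\mapsto f(x(r))$ is continuous, $\max_k|S_k|$ converges almost surely to $\sup_{s\le t}|\int_0^sf(x(r))\,dr|$ when $N\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\begin{remark}
Without the positive part in~\eqref{recursion}, one has the usual decomposition $S_k=M_k-h_k(X_k)$, and the maximum of the remainder $h_k(X_k)$ must be controlled. The backward martingale is the classical way of eliminating such a remainder. The positive part gives the remainder a sign, so that it can simply be dropped. The price is the constant $16$, in place of the $27/2$ obtained in~\cite{LZ}. Lemma~\ref{lem-stability} more than compensates for it.
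\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The function $\varphi$ is continuous by Assumptions~\ref{as-xi} and~\ref{as-lip}. By Lemma~\ref{lem-drift}, Proposition~\ref{prop-max} applies to each $\varphi_i$ with $c^2=\|\varphi_i\|_\mu^2/\rho$. Summing over $i$,
\[
 \Big\|\int_0^\cdot\varphi(x(r))\,dr\Big\|_{*,t}^2\le\frac{16\,t}{\rho}\sum_{i=1}^m\|\varphi_i\|_\mu^2\le\frac{16\,\kappa_1^2\,t}{\beta\rho^2}.
\]
Doob's inequality, It\^o's isometry, stationarity and Lemma~\ref{lem-noise} give
\[
 \Big\|\sqrt{2\beta^{-1}}\int_0^\cdot(A-\ts\circ\xi)(x(r))\,d\tw(r)\Big\|_{*,t}^2\le\frac{8t}{\beta}\,\E_\mu\|A-\ts\circ\xi\|_F^2\le\frac{16\,\kappa_2^2\,t}{\beta^2\rho}.
\]
Hence $\|R_\xi\|_{*,t}\le4K\sqrt t$, and Lemma~\ref{lem-stability} yields~\eqref{main}.

To deduce~\eqref{main-lz}, we use $(p+q)^2\le\frac32p^2+3q^2$ and $\frac52L_b\le2\sqrt3\,L_b\le3L_b^2+1$. They show that
\[
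 25K^2\le\frac3{\beta\rho}\Big(\frac{25\kappa_1^2}{2\rho}+\frac{25\kappa_2^2}{\beta}\Big),\qquad
 2\Lambda=\frac52L_b+\frac{25L_\sigma^2}{\beta}\le L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
1. The law of the pair $(x,z)$ for $x(0)\sim\bar\mu$ has density $\frac{d\bar\mu}{d\mu}(x(0))$ with respect to its law for $x(0)\sim\mu$. The claim follows from~\eqref{main} and the Cauchy--Schwarz inequality.

2. We may assume that $p_{t_0}\in L^2(\mu)$. By symmetry of the semigroup, $p_{t_1}-1=T_{t_1-t_0}(p_{t_0}-1)$. By Assumption~\ref{as-global}, $T_s$ has norm at most $e^{-\alpha s}$ on functions of mean zero. Since $\|p_{t_0}-1\|_\mu\le\|p_{t_0}\|_\mu$, we get $\|p_{t_1}\|_\mu\le1+e^{-\alpha(t_1-t_0)}\|p_{t_0}\|_\mu$.

Let $y(s)=\xi(x(s))$ for $s\le t_1$, and let $y$ solve~\eqref{eff} after time $t_1$, starting from $\xi(x(t_1))$. The Markov property at $t_1$ and the first part give
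\begin{equation}
 \E\Big(\sup_{0\le s\le t}|\xi(x(s))-y(s)|\Big)\le5K\sqrt t\,\Big[1+e^{-\alpha(t_1-t_0)}\|p_{t_0}\|_\mu\Big]e^{\Lambda t}.
 \label{restart}
\end{equation}
On the other hand, $y$ satisfies~\eqref{perturbed} with $R(s)=R_\xi(s\wedge t_1)$. We have $\|\ts(z)\|_F^2=\E_{\mu_z}\|A\|_F^2\le C_2^2$, and hence $\|A-\ts\circ\xi\|_F\le2C_2$. Doob's inequality then gives $\|R\|_{*,t}\le C_1t_1+4\sqrt2\,C_2\sqrt{t_1/\beta}$, and Lemma~\ref{lem-stability} shows that
\[
 \|y-z\|_{*,t}\le\Big(\frac54C_1t_1+5\sqrt2\,C_2\sqrt{t_1/\beta}\Big)e^{\Lambda t}.
\]
Adding this bound to~\eqref{restart} proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALP}
{\sc A.~Ancona, R.~Lyons, and Y.~Peres}, {\em Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths}, Ann. Probab., 27 (1999), pp.~970--989.

\bibitem{BGL}
{\sc D.~Bakry, I.~Gentil, and M.~Ledoux}, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

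\bibitem{DDS}
{\sc A.~Danelia, B.~Dochviri, and M.~Shashiashvili}, {\em New type energy estimates for multidimensional obstacle problems}, Mem. Differential Equations Math. Phys., 31 (2004), pp.~15--34.

\bibitem{DLPSS}
{\sc M.~H. Duong, A.~Lamacz, M.~A. Peletier, A.~Schlichting, and U.~Sharma}, {\em Quantification of coarse-graining error in Langevin and overdamped Langevin dynamics}, Nonlinearity, 31 (2018). arXiv:1712.09920.

\bibitem{FOT}
{\sc M.~Fukushima, Y.~Oshima, and M.~Takeda}, {\em Dirichlet Forms and Symmetric Markov Processes}, De Gruyter, 2nd~ed., 2011.

\bibitem{Garsia}
{\sc A.~M. Garsia}, {\em A simple proof of E.~Hopf's maximal ergodic theorem}, J. Math. Mech., 14 (1965), pp.~381--382.

\bibitem{HK}
{\sc M.~B. Haugh and L.~Kogan}, {\em Pricing American options: a duality approach}, Oper. Res., 52 (2004), pp.~258--270.

\bibitem{KV}
{\sc C.~Kipnis and S.~R.~S. Varadhan}, {\em Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys., 104 (1986), pp.~1--19.

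\bibitem{KLO}
{\sc T.~Komorowski, C.~Landim, and S.~Olla}, {\em Fluctuations in Markov Processes: Time Symmetry and Martingale Approximation}, Springer, 2012.

\bibitem{LL}
{\sc F.~Legoll and T.~Leli\`evre}, {\em Effective dynamics using conditional expectations}, Nonlinearity, 23 (2010), pp.~2131--2163.

\bibitem{LLO}
{\sc F.~Legoll, T.~Leli\`evre, and S.~Olla}, {\em Pathwise estimates for an effective dynamics}, Stoch. Process. Appl., 127 (2017), pp.~2841--2863.

\bibitem{LLS}
{\sc F.~Legoll, T.~Leli\`evre, and U.~Sharma}, {\em Effective dynamics for non-reversible stochastic differential equations: a quantitative study}, Nonlinearity, 32 (2019). arXiv:1809.10498.

\bibitem{LZ}
{\sc T.~Leli\`evre and W.~Zhang}, {\em Pathwise estimates for effective dynamics: the case of nonlinear vectorial reaction coordinates}, Multiscale Model. Simul., 17 (2019). Statement numbers refer to arXiv:1805.01928.

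\bibitem{LPP}
{\sc M.~Longla, C.~Peligrad, and M.~Peligrad}, {\em On the functional CLT for reversible Markov chains with nonlinear growth of the variance}, J. Appl. Probab., 49 (2012), pp.~1091--1105.

\bibitem{LyZhang}
{\sc T.~J. Lyons and T.~S. Zhang}, {\em Decomposition of Dirichlet processes and its application}, Ann. Probab., 22 (1994), pp.~494--524.

\bibitem{LyZheng}
{\sc T.~J. Lyons and W.~A. Zheng}, {\em A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque, 157--158 (1988), pp.~249--271.

\bibitem{Pepin}
{\sc B.~Pepin}, {\em Towards a quantitative averaging principle for stochastic differential equations}, arXiv:1709.05240 (2017).

\bibitem{PS}
{\sc R.~T. Powers and E.~St{\o}rmer}, {\em Free states of the canonical anticommutation relations}, Comm. Math. Phys., 16 (1970), pp.~1--33.

\bibitem{Rogers}
{\sc L.~C.~G. Rogers}, {\em Monte Carlo valuation of American options}, Math. Finance, 12 (2002), pp.~271--286.

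\bibitem{Snell}
{\sc J.~L. Snell}, {\em Applications of martingale system theorems}, Trans. Amer. Math. Soc., 73 (1952), pp.~293--312.

\end{thebibliography}
\end{document}
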